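\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\VC}{\textsc{VC}\xspace}
\newcommand{\IS}{\textsc{IS}\xspace}
\newcommand{\tdmod}{\textsf{tdmod}\xspace}
\newcommand{\td}{\mathsf{td}}
\newcommand{\vc}{\mathsf{vc}}
\newcommand{\hs}{\mathsf{hs}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newtheorem{observation}{Observation}

\title{How directly does a treedepth modulator yield a polynomial kernel
for Vertex Cover?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{How directly does a treedepth modulator yield a kernel?}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $c$-treedepth modulator of a graph $G$ is a vertex set $X$ such that $G-X$
has treedepth at most $c$. Bougeret and Sau~[IPEC 2017] proved that, for every
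fixed $c$, \textsc{Vertex Cover} has a polynomial kernel parameterized by the
size $x$ of such a modulator. Their proof and the later ones bound the size of
minimal blocking sets, use this bound to delete components of $G-X$, and repeat
at each level of a treedepth decomposition.

In this article we replace these three steps by one identity. We show that the
usual branching algorithm on $G-X$ produces a family of sets of size at most
$2^c$ whose minimum hitting set has size exactly $\vc(G)-\vc(G-X)$. This number
is at most $|X|$, so one application of the classical kernel for
$d$-\textsc{Hitting Set} finishes the proof. The resulting kernel has
$\Oh(x^{2^c})$ vertices and edges, compared with $x^{2^{\Oh(c^2)}}$ vertices in
the original theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent\textbf{Motivation}. The classical kernels for \textsc{Vertex Cover}
guarantee nothing on graphs whose vertex covers are all large, however simple
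these graphs may be. Structural parameters address this by measuring the
distance from the input to a class on which the problem is easy. Jansen and
Bodlaender~\cite{JB} obtained a polynomial kernel for the distance to a forest.
For the distance $x$ to a graph of treedepth at most $c$, Gajarsk\'y et
al.~\cite{Gaj} obtained kernels on sparse graph classes, and Bougeret and
Sau~\cite{BS} obtained a kernel on general graphs with
$\Oh\big(x^{2^{(c+1)(c+2)/2+1}}\big)$ vertices. This last theorem is our
subject; we do not revisit the lower bounds of~\cite{BS}, which are independent
of it. The theorem has since been reproved and extended several times:
\begin{itemize}
\item[$\bullet$] Jansen and Pieterse~\cite{JP} extended it to hitting connected
forbidden minors.
\item[$\bullet$] Hols, Kratsch, and Pieterse~\cite{HKP} extended it to
elimination distances, with a more economical rule for deleting components.
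\item[$\bullet$] Bougeret, Jansen, and Sau~\cite{BJS} extended it to
bridge-depth.
\item[$\bullet$] Antipov and Kratsch~\cite{AK} lowered the number of vertices
to $\Oh(x^{2^{c-1}})$ by means of boundaried kernelization.
\end{itemize}

These proofs, among which we regard those of~\cite{HKP,AK} as the simplest,
share a plan with three steps. The first bounds the size of minimal
\emph{blocking sets}, that is, of minimal vertex sets contained in no minimum
vertex cover. The second uses this bound to design, and prove safe, a rule that
leaves polynomially many components outside the modulator. The third moves the
roots of the surviving components into the modulator (or the boundary) and
kernelizes again, level by level.

\medskip
\noindent\textbf{Our results}. We give a proof that does without this plan. Its
point is that the problem is an instance of $2^c$-\textsc{Hitting Set}
parameterized by the \emph{solution size}. Given a $c$-treedepth modulator $X$
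of $G$, we construct in Subsection~\ref{subsec:hs} a family $\F$ of sets of
size at most $2^c$ such that
\[
\vc(G)=\vc(G-X)+\hs(\F),
\]
where $\vc$ and $\hs$ denote the minimum sizes of a vertex cover and of a
hitting set. The reason is that the branching algorithm for \textsc{Vertex
Cover} on $G-X$ uses only two operations: sums over components, and minima over
two branches. Hitting sets can imitate both. A sum is a union of families. A
minimum is obtained by taking pairwise unions of sets, which at most doubles
their size, and minima are nested at most $c$ deep.

Since $\hs(\F)\le |X|$, what remains (Subsection~\ref{subsec:kernel}) is to
apply the textbook kernel for $d$-\textsc{Hitting Set} and to encode the result
as a graph. We include the short proofs of these two standard facts. We obtain
a kernel with $\Oh(x^{2^c})$ vertices and edges, which implies the theorem
of~\cite{BS} together with its size bound. Our exponent is twice that
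of~\cite{AK}, so the contribution is the proof and not the bound. The argument
needs no blocking sets, no reduction rule on the graph, and no exchange or
matching argument, and the modulator never changes. Beyond elementary
properties of treedepth, the only result used without proof is
Theorem~\ref{thm:approx}, which serves, as in~\cite{BS}, to find $X$ when it is
not given.

Several ingredients are borrowed. The branching algorithm is folklore, and
taking pairwise unions is the distributive law for monotone CNF formulas. The
inequality $\vc(G)-\vc(G-X)\le|X|$ already underlies the rules of~\cite{JB},
and hypergraphs appear as intermediate objects in~\cite{MRS,BS}. What we
believe to be new is the exact translation of the whole instance into a hitting
set instance of bounded rank and small optimum.

\section{Preliminaries}\label{sec:prelim}

\textbf{Graphs}. Graphs are finite and simple, and edges are viewed as sets of
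two vertices. We write $N_H(v)$ and $N_H[v]$ for the open and closed
neighborhoods of $v$ in a graph $H$. The \emph{treedepth} $\td(H)$ is $0$ if
$H$ has no vertices, is the maximum treedepth of a component if $H$ is
disconnected, and is $1+\min_{r\in V(H)}\td(H-r)$ otherwise. It does not
increase when taking subgraphs; see~\cite{NO}. For fixed $h$, the definition
gives a polynomial-time test for $\td(H)\le h$, by trying every $r$. A
\emph{$c$-treedepth modulator} of $G$ is a set $X\subseteq V(G)$ with
$\td(G-X)\le c$.

\medskip
\noindent\textbf{Parameterized complexity}. A \emph{polynomial kernel} is a
polynomial-time algorithm that turns an instance of a parameterized problem
into an equivalent instance whose size and parameter are polynomial in the
original parameter; see~\cite{book}. In \VC/$c$-\tdmod we are given a graph $G$
and an integer $k$, we ask whether $\vc(G)\le k$, and the parameter $x$ is the
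minimum size of a $c$-treedepth modulator of $G$. Replacing $k$ by $|V(G)|-k$
gives the equivalent problem \IS/$c$-\tdmod for independent sets.

\begin{theorem}[{\cite[Lemma~4.2]{Gaj}}]\label{thm:approx}
For every fixed $c$, a $c$-treedepth modulator of size at most $2^c$ times the
minimum can be found in polynomial time in any graph.
\end{theorem}

\noindent\textbf{Some tools for hitting sets}. A \emph{family} is a finite set
of nonempty finite sets. It has \emph{rank at most $d$} if all its members have
size at most $d$. A set \emph{hits} a family $\F$ if it meets every member of
$\F$, and $\hs(\F)$ is the minimum size of such a set.

The first tool is the classical kernel for $d$-\textsc{Hitting Set}. It is
usually derived from the sunflower lemma~\cite{book}; we use the counting
argument of Fafianie and Kratsch.

\begin{lemma}[\cite{FK}]\label{lem:sparse}
Let $d$ be fixed. Given a family $\F$ of rank at most $d$ and an integer
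$\ell\ge0$, one can find in polynomial time a subfamily $\F'\subseteq\F$ with
$|\F'|\le(\ell+1)^d$ such that $\hs(\F')\le\ell$ if and only if
$\hs(\F)\le\ell$.
\end{lemma}
\begin{proof}
Choose greedily a maximal subfamily $\F'$ such that every set $Z$ is contained
in at most $(\ell+1)^{d-|Z|}$ members of $\F'$. To decide whether a member can
be added, it suffices to check its at most $2^d$ subsets. Taking $Z=\emptyset$
gives the size bound.

Suppose that a set $S$ with $|S|\le\ell$ hits $\F'$ and misses some $F\in\F$.
By maximality, some $Z\subseteq F$ is contained in exactly $(\ell+1)^{d-|Z|}$
members of $\F'$. Each of them contains $Z\cup\{s\}$ for some $s\in S$, and
$s\notin Z$. So there are at most $\ell(\ell+1)^{d-|Z|-1}$ of them, a
contradiction. \qed
\end{proof}

The second tool is the familiar clique gadget (cf.~\cite{GJ,MRS,HKP}). For a
family $\F$, the graph $G_\F$ has a vertex for each element of
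$U=\bigcup_{F\in\F}F$, a clique $K_F=\{(F,u)\mid u\in F\}$ for each $F\in\F$,
and an edge from each $(F,u)$ to $u$.

\begin{lemma}\label{lem:gadget}
Every family $\F$ satisfies $\vc(G_\F)=\hs(\F)+\sum_{F\in\F}(|F|-1)$.
\end{lemma}
\begin{proof}
If $S\subseteq U$ hits $\F$, pick $u_F\in S\cap F$ for each $F$. Then $S$ and
the clique vertices other than the $(F,u_F)$ form a vertex cover. Conversely, a
vertex cover $W$ omits at most one vertex of each $K_F$, and if it omits
$(F,u)$ then it contains $u$. Hence $W\cap U$, together with one element of
each $F$ such that $K_F\subseteq W$, hits $\F$ and has size at most
$|W|-\sum_{F\in\F}(|F|-1)$. \qed
\end{proof}

\section{A polynomial kernel for \VC/$c$-\tdmod via hitting sets}
\label{sec:pos}

In this section $c\ge1$ is fixed. We first translate \textsc{Vertex Cover} into
$2^c$-\textsc{Hitting Set}, and then deduce the kernel.

\subsection{An exact reduction to $2^c$-\textsc{Hitting Set}}\label{subsec:hs}

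Let $X$ be a $c$-treedepth modulator of $G$, and write $N_X(v)=N_G(v)\cap X$.
Our families will use the vertices of $X$ and some new elements, which we call
\emph{auxiliary}. We compare the two problems after fixing the part $C$ of the
solution that lies in $X$.

\begin{definition}
Let $C\subseteq X$.
\begin{itemize}
\item[$\bullet$] A \emph{$C$-cover} of an induced subgraph $H$ of $G-X$ is a
vertex cover of $H$ that contains every $v\in V(H)$ with
$N_X(v)\not\subseteq C$. Let $\vc_C(H)$ be the minimum size of a $C$-cover of
$H$.
\item[$\bullet$] For a family $\F$, let $\hs_C(\F)$ be the minimum number of
auxiliary elements that must be added to $C$ in order to hit $\F$, or $\infty$
if this is impossible.
\end{itemize}
\end{definition}

Thus a family of $t$ auxiliary singletons has value $t$, and a family of
subsets of $X$ has value $0$ or $\infty$ according to whether $C$ hits it or
not. If no auxiliary element occurs in both $\A$ and $\B$, then
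\begin{equation}\label{eq:sum}
\hs_C(\A\cup\B)=\hs_C(\A)+\hs_C(\B).
\end{equation}
Let $\A\vee\B=\{A\cup B\mid A\in\A,\ B\in\B\}$. A set misses a member of
$\A\vee\B$ exactly when it misses both a member of $\A$ and a member of $\B$.
In other words, it hits $\A\vee\B$ if and only if it hits $\A$ or hits $\B$, so
\begin{equation}\label{eq:min}
\hs_C(\A\vee\B)=\min\{\hs_C(\A),\hs_C(\B)\}.
\end{equation}

\begin{lemma}\label{lem:main}
Let $h\ge0$ be fixed. Given an induced subgraph $H$ of $G-X$ with
$\td(H)\le h$, one can compute in polynomial time the number $\vc(H)$ and a
family $\F_H$ of rank at most $2^h$ such that
\[
\vc_C(H)=\vc(H)+\hs_C(\F_H)\qquad\text{for every } C\subseteq X.
\]
\end{lemma}
\begin{proof}
We use induction on $h$, with different recursive calls using different
auxiliary elements. If $H$ has no vertices, and in particular if $h=0$, take
$\F_H=\emptyset$. Both $\vc$ and $\vc_C$ are additive over components. So
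by~\eqref{eq:sum} it suffices to treat each component and take the union of the
resulting families.

Let then $H$ be connected, and find $r$ with $\td(H-r)\le h-1$. Apply the
induction hypothesis to $H_1=H-r$ and $H_2=H-N_H[r]$. A vertex cover of $H$
contains either $r$ or all of $N_H(r)$, so $\vc(H)=\min\{a_1,a_2\}$, where
\[
a_1=1+\vc(H_1)\qquad\text{and}\qquad a_2=|N_H(r)|+\vc(H_2).
\]
For $i\in\{1,2\}$, let $\B_i$ consist of $a_i-\vc(H)$ singletons of new
auxiliary elements. Define
\[
\A_1=\F_{H_1}\cup\B_1,\qquad
\A_2=\F_{H_2}\cup\B_2\cup\big\{\{u\}\mid u\in N_X(r)\big\},
\]
and $\F_H=\A_1\vee\A_2$. Each $\A_i$ has rank at most $2^{h-1}$, so $\F_H$ has
rank at most $2^h$. By~\eqref{eq:sum} and the induction hypothesis,
\begin{align*}
\vc(H)+\hs_C(\A_1)&=1+\vc_C(H_1),\\
\vc(H)+\hs_C(\A_2)&=
\begin{cases}
|N_H(r)|+\vc_C(H_2)&\text{if } N_X(r)\subseteq C,\\
\infty&\text{otherwise.}
\end{cases}
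\end{align*}
The first right-hand side is the minimum size of a $C$-cover of $H$ containing
$r$, and the second is the minimum size of one avoiding $r$. The smaller of the
two is $\vc_C(H)$, so~\eqref{eq:min} gives the identity.

For the running time, let $n=|V(G)|$. Over all components, we make at most $2n$
calls with parameter $h-1$, add $\Oh(n)$ singletons to each family returned,
and apply $\vee$ at most $n$ times. By induction these calls take polynomial
time and hence return families of polynomial size, so the total time is
polynomial. \qed
\end{proof}

For example, if $H$ is a single vertex $v$, then
$\F_H=\{\{z,u\}\mid u\in N_X(v)\}$ for one auxiliary element $z$. If $H$ is an
edge $\{r,v\}$, then $\F_H=\{\{z,u,w\}\mid u\in N_X(v),\ w\in N_X(r)\}$. Here
we must pay for $z$ exactly when both $r$ and $v$ have a neighbor in
$X\setminus C$.

\begin{theorem}\label{thm:reduction}
Given a graph $G$ and a $c$-treedepth modulator $X$, one can compute in
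polynomial time the number $\vc(G-X)$ and a family $\F$ of rank at most $2^c$
such that $\vc(G)=\vc(G-X)+\hs(\F)$.
\end{theorem}
\begin{proof}
Let $E_X$ be the edge set of $G[X]$, and let $\F=E_X\cup\F_{G-X}$, with
$\F_{G-X}$ given by Lemma~\ref{lem:main} for $h=c$. As $c\ge1$, the rank of
$\F$ is at most $2^c$. A set $W$ is a vertex cover of $G$ if and only if
$C=W\cap X$ hits $E_X$ and $W\setminus X$ is a $C$-cover of $G-X$. Therefore
\begin{align*}
\vc(G)&=\min_{C\subseteq X}\big(|C|+\hs_C(E_X)+\vc_C(G-X)\big)\\
&=\vc(G-X)+\min_{C\subseteq X}\big(|C|+\hs_C(\F)\big),
\end{align*}
and the last minimum is $\hs(\F)$. \qed
\end{proof}

\subsection{Deducing the kernel}\label{subsec:kernel}

The main theorem follows by applying each of the two standard tools once.

\begin{theorem}\label{thm:kernel}
For every fixed $c\ge1$, the problems \VC/$c$-\tdmod and \IS/$c$-\tdmod have
kernels with $\Oh(x^{2^c})$ vertices and edges on general graphs, where $x$ is
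the minimum size of a $c$-treedepth modulator.
\end{theorem}
\begin{proof}
Let $(G,k)$ be an instance of \VC/$c$-\tdmod and let $d=2^c$. Find a modulator
$X$ with $|X|\le dx$ by Theorem~\ref{thm:approx}. Compute $\F$ and
$\ell=k-\vc(G-X)$ by Theorem~\ref{thm:reduction}, so that $\vc(G)\le k$ if and
only if $\hs(\F)\le\ell$. If $\ell<0$, the answer is \textsc{No}. If
$\ell\ge|X|$, the answer is \textsc{Yes}, because $\vc(G)\le|X|+\vc(G-X)$. In
both cases we output an equivalent instance of constant size.

Otherwise, Lemma~\ref{lem:sparse} gives a subfamily $\F'$ with at most
$(\ell+1)^d\le|X|^d$ members. We output $(G_{\F'},k')$, where
$k'=\ell+\sum_{F\in\F'}(|F|-1)$. By Lemmas~\ref{lem:sparse}
and~\ref{lem:gadget},
\[
\hs(\F)\le\ell\iff\hs(\F')\le\ell\iff\vc(G_{\F'})\le k'.
\]
The graph $G_{\F'}$ has at most $2d|X|^d$ vertices and at most
$\binom{d+1}{2}|X|^d$ edges. These two numbers, $k'$, and the new parameter are
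all $\Oh(x^{2^c})$. \qed
\end{proof}

\section{Concluding remarks and further research}\label{sec:conclusions}

We derived the kernel of Bougeret and Sau from an exact reduction to
$2^c$-\textsc{Hitting Set}. The bound on blocking sets from which their proof
starts~\cite[Lemma~1]{BS} was not needed, and it can now be recovered as a
by-product.

\begin{observation}
If $\td(H)\le c$, then every blocking set $Y$ of $H$ contains a blocking set of
size at most $2^c$.
\end{observation}
\begin{proof}
Attach a pendant vertex to each vertex of $Y$, let $X$ be the set of new
vertices, and apply Lemma~\ref{lem:main}. Since $\vc_\emptyset(H)>\vc(H)$, the
family $\F_H$ has a member $F$. The set $C=X\setminus F$ misses $F$, so
$\vc_C(H)>\vc(H)$. This says that the at most $2^c$ neighbors of $F\cap X$ form
a blocking set. \qed
\end{proof}

The rank in Lemma~\ref{lem:main} is in fact at most $3\cdot2^{h-2}$ for
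$h\ge2$. Indeed, for $h=2$ the vertex $r$ is adjacent to the rest of its
component, so $\A_2$ consists of singletons and the rank is at most $3$; each
further level at most doubles it. For $c\ge2$ the same algorithm thus achieves
the exponent $3\cdot 2^{c-2}$. This is still above the exponent $2^{c-1}$ for
the number of vertices in~\cite{AK}. On the other hand, kernels of size
$\Oh(x^{2^{c-2}+1-\varepsilon})$ do not exist for $c\ge2$ and $\varepsilon>0$
unless $\text{NP}\subseteq\text{coNP}/\text{poly}$~\cite{HKP}. What is the
smallest rank for which Theorem~\ref{thm:reduction} holds?

It would also be interesting to know whether a similar translation can shorten
the proof of Jansen and Pieterse~\cite{JP} for \textsc{Feedback Vertex Set}.
The difficulty is that a cycle may pass through many components of $G-X$, so
the cost is no longer additive over these components once $C$ is fixed.

\end{document}
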